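# One-dimensional symmetry up to dimension seven for minimizers of general nonlocal energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur proved that continuous global minimizers of a general class of nonlocal phase-transition energies of $W^{s,p}$ type are one-dimensional in $\mathbb R^2$. We prove one-dimensional symmetry in dimensions $3\le n\le7$ for all her interactions with $sp\ge1$, for possibly degenerate double-well potentials, and without assuming continuity. For the fractional $p$-Laplacian with $sp<1$, we reduce the problem to the flatness of minimizing nonlocal cones.

## 1. Introduction

Consider the energy
$$
E(u,B_R)=\iint_{\mathbb R^{2n}\setminus (B_R^c)^2}F(u(x)-u(y),x-y)\,dx\,dy+\int_{B_R}W(u)\,dx .
$$
A measurable $u:\mathbb R^n\to[-1,1]$ is a *global minimizer* if, for every $R$, its energy is finite and minimal among $[-1,1]$-valued functions equal to $u$ outside $B_R$. It is *one-dimensional* (1D) if $u(x)=u_0(x\cdot e)$ a.e.

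### Previous results

Bucur [3] proved that continuous global minimizers are 1D when $n=2$. Her class includes the fractional $p$-Laplacian energy $F=|t|^p/(p|z|^{n+sp})$ and the nonlocal area of graphs. Planar results for monotone or stable solutions are due to Hamel, Ros-Oton, Sire and Valdinoci [13] for linear operators and to Fazly and Sire [10] for nonlinear ones.

The higher-dimensional nonlocal results concern linear operators.

- Savin [16] treated $(-\Delta)^s$ with $s\ge1/2$ and $W''(\pm1)>0$, using the extension problem. He proved that minimizers are 1D for $n\le7$, and that monotone solutions with limits $\pm1$ are 1D for $n\le8$. This extends his local theorem [15].
- Dipierro, Serra and Valdinoci [7] treated asymptotically flat solutions for linear operators with homogeneous kernels of order less than one.
- The recent advances [8, 20] also concern, on the Allen–Cahn side, the fractional Laplacian of order less than one.

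I know of no previous classification of global minimizers in dimension $n\ge3$ for Bucur's class, or even for the fractional $p$-Laplacian with $p\neq2$.

### New results

Fix $p>1$ and $s\in(0,1)$. Write $\kappa=sp$, $f=\partial_tF$ and $K(z)=F(2,z)$. We use the following hypotheses.

**(F)** $F(t,z)$ is Borel and depends only on $|t|$ and $|z|$. For $z\ne0$, the function $F(\cdot,z)$ is $C^1$ and strictly convex, $F(0,z)=0$, and $|f(t,z)|\le\Lambda|t|^{p-1}|z|^{-n-\kappa}$.

**(C)** $F(t,z)\ge c\,(|t|^p-|z|^p)|z|^{-n-\kappa}$.

**(W)** $W\in C^1([-1,1])$, $W(\pm1)=W'(\pm1)=0$, and $W(t)\ge c(1-|t|)^m$ for some $m\ge2$. Also, $W$ is convex on $[\lambda_0,1]$ and on $[-1,-\lambda_0]$ for some $\lambda_0\in(0,1)$.

Every interaction in [3] with $p>1$ satisfies (F) and (C), because the monotonicity in $|z|$ assumed there forces radial symmetry. Condition (W) holds for every nondegenerate $C^2$ double well, and for $(1-t^2)^q$ with any $q>1$. We distinguish two cases:

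**(A)** $\kappa\ge1$.

**(B)** $\kappa<1$, and $K(z)=c|z|^{-n-\kappa}$ for $|z|\ge1$.

**Theorem 1.** *Let $n\ge3$, assume (F) and (W), and let $u$ be a global minimizer. Assume either that (C) holds or that $u$ is uniformly continuous. Then $u$ is 1D in each of the following situations.*

1. *(A) holds and $n\le7$.*
2. *(A) holds, $n=8$, and $u$ is monotone in some direction.*
3. *(B) holds, and every nontrivial cone in $\mathbb R^n$ minimizing the $\kappa$-perimeter is a half-space.*
4. *(A) or (B) holds, $n$ is arbitrary, and $R_k^{-1}\{u>0\}$ converges in $L^1_{\rm loc}$ to a half-space for some $R_k\to\infty$.*

Here are three applications, with $W$ as in (W).

- **Fractional $p$-Laplacian.** There is an absolute constant $\varepsilon_*>0$ such that, for every $p>1$, all global minimizers are 1D if $3\le n\le7$ and $sp>1-\varepsilon_*$. For $sp<1$ this uses the flatness of minimizing cones proved in [6]. The flatness theorem of the preprint [20] adds the case $n=3$ with $sp$ small.
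- **Nonlocal area of graphs.** This interaction, the second example of [3], satisfies $|f|\le|t||z|^{-n-1-s}$. It therefore satisfies (F) with exponent $2$ and order $1+s$. Its uniformly continuous global minimizers are 1D for $3\le n\le7$ and every $s\in(0,1)$.
- **Rough radial kernels.** Part 1 applies to $F=t^2J(|z|)$ for any measurable $J(r)\asymp r^{-n-2s}$ with $s\ge1/2$.

We also obtain De Giorgi's conjecture with the usual limit assumption.

**Corollary 2.** *Assume (F), (C), (W), $sp\ge1$ and $3\le n\le8$. Let $u\in C(\mathbb R^n;[-1,1])\cap W^{s,p}_{\rm loc}$ be a weak solution of the Euler–Lagrange equation. If $u$ is nondecreasing in $x_n$ and $u(x',x_n)\to\pm1$ as $x_n\to\pm\infty$ for each $x'$, then $u$ is 1D.*

The paper [3] allows any $C^1$ potential $W\ge0$ with $W(\pm1)=W'(\pm1)=0$, and it allows $p=1$. The following simpler result contains its main theorem.

**Theorem 3.** *Under exactly the hypotheses of [3] on $F$ and $W$, every measurable global minimizer is 1D if $n=2$, or if $n=3$ and $sp\ge1$.*

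I do not prove that these dimensions are optimal.

### Method

We first show that $\{u>0\}$ minimizes a sharp-interface energy up to a power-small error (Section 3). The lower bound there is a localized, quantitative form of a rearrangement idea of Alberti and Bellettini [1]. We then measure flatness uniformly over all points of the interface. This gives compactness without a Harnack inequality, and a blow-up and Liouville argument, in the spirit of [18], gives a power rate of flatness (Section 5). As in [7], the sliding method [2] finishes the proof (Section 6).

### Standard facts used

Let $\mathrm{Per}_*$ be the perimeter $\mathrm{Per}$ in case (A). In case (B) let it be the $\kappa$-perimeter $\iint|1_G(x)-1_G(y)||x-y|^{-n-\kappa}$. A *minimizing set* minimizes $\mathrm{Per}_*$ under compact perturbations. Let $\theta_G(t)$ be the least $\theta\ge0$ such that, for some unit vector $e$ and up to null sets,
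$$B_t\cap\{y\cdot e>\theta t\}\subset G,\qquad B_t\cap\{y\cdot e<-\theta t\}\subset G^c.$$
For minimizing sets $G$ we use the following facts; see [12] and [5].

**(S1)** There is $\delta_0>0$ such that $|B_1\setminus G|\le\delta_0|B_1|$ implies $|B_{1/2}\setminus G|=0$.

**(S2)** There are $\varepsilon_0,a_0,C>0$ such that $0\in\partial G$ and $\theta_G(1)\le\varepsilon_0$ imply $\theta_G(t)\le Ct^{a_0}$ for $t\le1$.

**(S3)** A nontrivial minimizing set has a blow-down that is a nontrivial minimizing cone. In case (A), such a cone is a half-space if $n\le7$, or if $n=8$ and its indicator is monotone in some direction (Simons, De Giorgi).

On $\mathbb R^{n-1}$, let $\mathcal L$ be the Laplacian $\Delta'$ in case (A), and $-(-\Delta')^{(1+\kappa)/2}$ in case (B).

**(S4)** A continuous entire viscosity solution of $\mathcal Lg=0$ with $|g(y')|\le C(1+|y'|)\log(2+|y'|)$ is affine. For case (B), see [9, 11].

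## 2. Comparison lemmas

In Sections 2–6 we assume the standing hypotheses of Theorem 1, and that (A) or (B) holds. Every statement has a symmetric version, obtained by replacing $u$ and $W(t)$ by $-u$ and $W(-t)$.

Extend $W$ by zero outside $[-1,1]$. By truncation, $u$ is then minimal among all bounded competitors. Set
$$
\Delta_zv(x)=v(x)-v(x+z),\qquad I_{a,b}v(x)=2\int_{a<|z|<b}f(\Delta_zv(x),z)\,dz .
$$
For $a>0$, bounded $v$, and bounded compactly supported $\psi$,
$$\iint_{a<|z|<b}f(\Delta_zv,z)\,\Delta_z\psi\,dx\,dz=\int\psi\, I_{a,b}v.$$
We often omit the second argument of $F$ and $f$. Convexity gives
$$
F(\Delta_z(v\wedge w))+F(\Delta_z(v\vee w))\le F(\Delta_zv)+F(\Delta_zw),\tag{2.1}
$$
with strict inequality where $v-w$ has opposite signs at $x$ and $x+z$.

We write $\xi$ for one coordinate of a uniformly distributed point of $S^{n-1}$, and $\mathbb E$ for expectation. The density of $\xi$ is $c_n(1-\xi^2)^{(n-3)/2}$, which is bounded because $n\ge3$.

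Put $\beta=2+p/(p-1)$. Call $\varphi$ *admissible at $x_0$* if it is $C^2$ near $x_0$ with $\nabla\varphi(x_0)\ne0$, or if $\varphi=c_0+c_1|x-x_0|^\beta$. Let $\chi\in C^2(\mathbb R)$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\chi'(t)=c(t(1-t))^{\beta-1}$ on $(0,1)$.

**Lemma 2.1.**

(a) *If $\varphi$ is admissible at $x_0$, then $|I_{a,\delta}\varphi|\le C_\varphi\delta^{p-\kappa}$ on $B_\delta(x_0)$ for all small $0<a<\delta$.*

(b) *If $\varphi=c_0+c_1\chi((|x|-R)/T)$ with $R,T>0$, then $|I_{a,b}\varphi|\le C|c_1|^{p-1}T^{-\kappa}$ for all $0<a<b\le\infty$.*

*Proof.* Let $q=|\nabla\varphi(x)|$, and suppose $|D^2\varphi|\le M$ on $B_t(x)$. We claim that
$$
\Big|\operatorname*{avg}_{|z|=t}f(\Delta_z\varphi(x),z)\Big|\le C(q+Mt)^{p-2}M\,t^{p-n-\kappa}.\tag{2.2}
$$
If $q\le Mt$, this follows directly from (F).

Otherwise put $\varepsilon=Mt/q<1$ and $j(\xi)=f(qt\xi,z)$, where $|z|=t$. The function $j$ is odd and increasing, so the average lies between $\pm\mathbb E j(\xi+\varepsilon)$. Moreover,
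$$
\mathbb Ej(\xi+\varepsilon)=\mathbb E[j(\xi+\varepsilon)-j(\xi)]\le C\int_{-1}^1[j(\xi+\varepsilon)-j(\xi)]\,d\xi\le C\varepsilon j(2).
$$
This proves (2.2).

The factor $(q+Mt)^{p-2}M$ is bounded near a point where $\nabla\varphi\ne0$. For $\varphi=|x|^\beta$ put $d=|x|$. For $\varphi=\chi(|x|-R)$ put $d=\operatorname{dist}(|x|-R,\mathbb R\setminus(0,1))$. In both cases $q\asymp d^{\beta-1}$, and we may take $M=C(d+t)^{\beta-2}$. The factor is then comparable to $(d+t)^{2p-2}$, which is bounded for $d,t\le1$.

Integrating in $t$ proves (a). It also proves (b) for $c_1=T=1$, using (F) directly for $t\ge1$. The general case follows because $|c_1|^{1-p}T^{n+\kappa}f(|c_1|t,Tz)$ obeys the same bound as $f$. ∎

**Lemma 2.2.** *Let $\psi\ge0$ be bounded with compact support, and suppose $\psi=(u-\varphi)_+$ on the $\delta$-neighbourhood of $\{\psi>0\}$. If $|I_{a,\delta}\varphi|\le\Gamma$ on $\{\psi>0\}$ for all $a\in(0,\delta)$, then*
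$$
\int\psi\,I_{\delta,\infty}(u-\psi)+\int\big(W(u)-W(u-\psi)\big)\le\Gamma\int\psi .
$$

*Proof.* By convexity,
$$F(\Delta_z(u-\psi))-F(\Delta_zu)\le-f(\Delta_z(u-\psi))\,\Delta_z\psi.$$
For $|z|<\delta$ we have $\Delta_z(u-\psi-\varphi)\,\Delta_z\psi\ge0$, so the right side is at most $-f(\Delta_z\varphi)\Delta_z\psi$. Integrate over $|z|>a$, let $a\to0$, and use the minimality of $u$. ∎

The next proof follows the barrier method of Silvestre [19].

**Lemma 2.3.** *If (C) holds, then $u$ has a uniformly continuous representative.*

*Proof.* Let $o(r)=\sup_x\operatorname{ess\,osc}_{B_r(x)}u$, and suppose $o_0=\lim_{r\to0}o(r)>0$. Choose $\varepsilon\ll o_0$, then $r_0$ with $o(r_0)\le o_0+\varepsilon$, and then $r\ll r_0$. We show that $o(r)\le o_0-\varepsilon$, which is a contradiction.

Take the centre to be $0$. We may assume that the oscillation on $B_{r_0}$ exceeds $o_0-\varepsilon$. Let $M=\operatorname{ess\,sup}_{B_{r_0}}u$. By symmetry, we may assume $u\le M-o_0/4$ on at least half of $B_{5r}\setminus B_{4r}$.

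Apply Lemma 2.2 with
$$\varphi=M-2\varepsilon+2\varepsilon\chi((|x|-r)/r),\qquad\psi=(u-\varphi)_+1_{B_{r_0}},\qquad \delta=r .$$
Here $\Gamma=C\varepsilon^{p-1}r^{-\kappa}$. By (C) and convexity, $f(t,z)\ge F(t,z)/t\ge ct^{p-1}|z|^{-n-\kappa}$ when $|z|\le t/2$. Hence, on $\{\psi>0\}\subset B_{2r}$,
$$
I_{r,\infty}(u-\psi)\ge c\,o_0^{p-1}r^{-\kappa}-C\varepsilon^{p-1}r^{-\kappa}-Cr_0^{-\kappa}.
$$
The three terms come from the half of the annulus, the rest of $B_{r_0}$, and the complement of $B_{r_0}$. For our choice of parameters the right side exceeds $\Gamma+\|W'\|_\infty$. So $\psi=0$, and $u\le M-2\varepsilon$ on $B_r$. ∎

From now on $u$ is uniformly continuous. Let $\mathcal T$ be the closure of its translates under locally uniform convergence. This set is compact and translation invariant. If $w=-1$ outside a bounded set, we write $E(w)$ for its total energy.

**Lemma 2.4.** *Let $v\in\mathcal T$.*

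(a) *If $|\varphi|\le1$ and $\varphi=-1$ outside a bounded set, then $E(v\wedge\varphi)\le E(\varphi)$.*

(b) *If a function admissible at $x_0$ touches $v$ locally from above at $x_0$, then*
$$\limsup_{\delta\to0}I_{\delta,\infty}v(x_0)\le-W'(v(x_0)).$$

*Proof.* Let $u_k\to v$ be translates of $u$.

(a) The function $u_k\vee\varphi$ is a competitor for $u_k$. So (2.1) gives $E(u_k\wedge\varphi)\le E(\varphi)$, and we apply Fatou's lemma.

(b) Add $|x-x_0|^\beta$ to the touching function $\varphi$, so that the contact is strict. Fix a small $\delta$, and put
$$\varepsilon_k=2\|u_k-v\|_{L^\infty(B_{3\delta}(x_0))}+1/k,\qquad \psi_k=(u_k-\varphi+\varepsilon_k)_+1_{B_{3\delta}(x_0)}.$$
Then $\psi_k\not\equiv0$, $\psi_k\to0$ uniformly, and the supports shrink to $x_0$. Apply Lemma 2.2, divide by $\int\psi_k$, and let $k\to\infty$. This gives $I_{\delta,\infty}v(x_0)+W'(v(x_0))\le C\delta^{p-\kappa}$. ∎

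**Lemma 2.5.** *Let $v\in\mathcal T$. If every closed ball of some fixed radius contains a point where $v\ge0$, then $v\equiv1$.*

*Proof.* Suppose $\inf v=-1$. Then a limit $\tilde v$ of translates of $v$ has $\tilde v(0)=-1$. It is touched from below by $-1-|x|^\beta$, so Lemma 2.4(b) gives $\liminf_{\delta\to0} I_{\delta,\infty}\tilde v(0)\ge0$. This forces $\tilde v\equiv-1$, contrary to the hypothesis. Hence $\inf v>-1$.

By (W), $W'<0$ on $[\lambda_0,1)$. So for each $\lambda<1$ close to $1$ there is $c>0$ with $W(t)-W(\lambda)\ge c(\lambda-t)$ whenever $\inf v\le t\le\lambda$. Put
$$\varphi=\lambda-(1+\lambda)\chi((|x|-R)/T),\qquad \psi=(\varphi-v)_+.$$
Lemma 2.4(a), convexity of $F$ and Lemma 2.1(b) give
$$\int \big(W(\varphi-\psi)-W(\varphi)\big)\le CT^{-\kappa}\int\psi.$$
With $V(R)=\int_{B_R}(\lambda-v)_+$, it follows that
$$
(c-CT^{-\kappa})V(R)\le C\big(V(R+T)-V(R)\big).
$$
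Fix $T$ large. Then $V$ grows exponentially unless it vanishes identically. Since $V(R)\le CR^n$, we get $v\ge\lambda$. Now let $\lambda\to1$. ∎

## 3. A sharp-interface inequality with a power error

For a bounded set $A$, put $N_A(z)=\|\Delta_z1_A\|_{L^1}$.

**Lemma 3.1.**

(a) *For $0<t\le T$, we have $\sup_{|h|\le T}N_A(h)\le C\frac Tt\operatorname*{avg}_{|z|=t}N_A(z)$.*

(b) *Let $j\ge0$ be Borel on $[0,1]$ with $j(0)=0$. For $0<\varepsilon<1$,*
$$\mathbb E\,j\Big(\frac{(\xi+\varepsilon)_+}{1+\varepsilon}\Big)\le(1+\varepsilon)^{\frac{n-1}2}\,\mathbb E\,j(\xi_+).$$
*For $-1<\varepsilon<0$ the reverse inequality holds.*

*Proof.* (a) The function $N_A$ is subadditive. The sum of two independent uniform points of $\partial B_t$ has density at least $ct^{-n}$ on $B_t$. Hence $\operatorname{avg}_{B_t}N_A\le C\operatorname{avg}_{\partial B_t}N_A$. For $|h|\le t/2$, average $N_A(h)\le N_A(y)+N_A(h-y)$ over $y\in B_{t/2}$. For larger $h$, subdivide.

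(b) Substitute $y=(\xi+\varepsilon)/(1+\varepsilon)$ in the density of $\xi$. Then use $1-\xi=(1+\varepsilon)(1-y)$ and $1+\xi=1+y-\varepsilon(1-y)$. ∎

For large $R$, set
$$
\eta=R^{-\min(\kappa,1)/(6m)},\qquad r=\eta R,\qquad\ell=\eta^4R,\qquad L=\eta^5R .
$$
Let $\rho_r$ be a standard radial mollifier supported in $B_r$. Let $E_\ell(w)$ be the energy $E(w)$ with the interactions restricted to $|z|\le\ell$. Put
$$P_\ell(A)=\int_{|z|>\ell}K(z)N_A(z)\,dz,\qquad \mathbf s_A=2\cdot1_A-1 .$$
By (F), for $|w|\le1$,
$$
|E(w)-E_\ell(w)-P_\ell(A)|\le C\ell^{-\kappa}\|w-\mathbf s_A\|_{L^1}.\tag{3.1}
$$

In case (A), define the one-dimensional energy
$$
J(U)=\int_{\mathbb R}\Big(\int_{|z|\le\ell}F(U(t+z_n)-U(t),z)\,dz+W(U(t))\Big)dt .
$$
Let $\sigma_R$ be its infimum over nondecreasing $U$ with $U=-1$ on $(-\infty,0]$ and $U=1$ on $[L,\infty)$. Also put
$$
\tau(R)=\int_{|z|>1}K(z)|z|\min\{|z|/R,\ (R/|z|)^{1/2}\}\,dz .
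$$
Recall that in case (A), $|f(t,z)|\le C|z|^{-n-1}$ for $|t|\le2$ and $|z|\ge1$.

**Lemma 3.2.** *In case (A), $c\le\sigma_R\le C\log R$ for large $R$, and $\tau(R)/\sigma_R\to0$.*

*Proof.* A linear ramp of unit width gives the upper bound. The function $\tau$ is bounded, and it tends to $0$ if $\int_{|z|>1}K|z|<\infty$. So it suffices to show that, if $\sigma_{R_k}\to S<\infty$ for some $R_k\to\infty$, then $S>0$ and this integral is finite.

Translate nearly optimal profiles so that they change sign at $0$. By Helly's theorem and Fatou's lemma, a subsequence converges to a monotone $U$ whose untruncated energy is at most $S$. Since $\int(1-|U|)^m<\infty$, we have $U(\pm\infty)=\pm1$. In particular $S>0$.

By Hölder's inequality, $\int_{-T}^T(1-|U|)\le CT^{1-1/m}$. Therefore, for $|z|>1$ and $z_n>0$,
$$\int_{-z_n}^0F(U(t+z_n)-U(t),z)\,dt\ge z_nK(z)-C|z|^{-n-1/m}.$$
Integrating in $z$ shows that $\int_{|z|>1}K|z|<\infty$. ∎

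**Proposition 3.3.** *There is $\gamma=\gamma(\kappa,m)\in(0,1)$ with the following property. Fix $c_0>0$ and let $R$ be large. Let $D$ be a bounded smooth open set with interior and exterior tangent balls of radius $c_0R$ at every boundary point. Let $v\in\mathcal T$ and $A=D\cap\{v>0\}$.*

*In case (A),*
$$
\sigma_R\|\nabla(1_A*\rho_r)\|_{L^1}+P_\ell(A)\le\sigma_R\mathrm{Per}(D)+P_\ell(D)+C|D|R^{-1-\gamma},\tag{3.2}
$$
$$
\|1_A-1_A*\rho_r\|_{L^1}\le C|D|R^{-\gamma}.\tag{3.3}
$$
*In case (B),*
$$
P_\ell(A)\le P_\ell(D)+C|D|R^{-\kappa-\gamma}.\tag{3.4}
$$
*In both cases $|D\cap\{v=0\}|\le C|D|R^{-\gamma}$. The constants and the threshold for $R$ do not depend on $v$, and depend on $D$ only through $c_0$.*

*Proof.* Let $d$ be the signed distance to $\partial D$, positive inside $D$. The ball condition has the following standard consequences:

- $\mathrm{Per}(D)\le C|D|/R$ and $|D+B_r|\le C|D|$;
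- $|D^2d|\le C/R$ on $\{|d|\le4\ell\}$;
- the level sets of $d$ in that region have area at most $(1+\eta)\mathrm{Per}(D)$.

Steps 1–5 treat case (A), with $\gamma=1/(12m)$.

**Step 1: the competitor.** Choose $U$ with $J(U)\le\sigma_R+\eta$, and put $\varphi=U(d/(1+\eta))$. Only points with $|d(x)|\le3\ell$ contribute to $E_\ell(\varphi)$. At such points, for $|z|\le\ell$,
$$|d(x+z)-d(x)-z\cdot\nabla d(x)|\le\eta|z|.$$
Fix $|z|$. Write $t=d(x)/(1+\eta)$, $\xi=z\cdot\nabla d(x)/|z|$ and $j_\pm(y)=F(U(t\pm|z|y)-U(t),z)$. Since $U$ is monotone,
$$
F(\Delta_z\varphi(x))\le j_+\Big(\frac{(\xi+\eta)_+}{1+\eta}\Big)+j_-\Big(\frac{(-\xi+\eta)_+}{1+\eta}\Big).
$$
Lemma 3.1(b) and the coarea formula give
$$E_\ell(\varphi)\le(1+C\eta)J(U)\mathrm{Per}(D).$$
We also have $\|\varphi-\mathbf s_D\|_{L^1}\le C|D|\eta^5$. Since $N_D(z)\le\min\{|z|\mathrm{Per}(D),2|D|\}$, we get $P_\ell(D)\le C|D|R^{-1}\log R$. By (3.1), $E(\varphi)\le C|D|R^{-1}\log R$.

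**Step 2: comparison.** Put $w=v\wedge\varphi$. By Lemma 2.4(a), $E(w)\le E(\varphi)$. Outside the layer $\{0<d<2L\}$ we have $|w-\mathbf s_A|=1-|w|$. So (W) and Hölder's inequality give
$$
\|w-\mathbf s_A\|_{L^1}\le C|D|\eta^5+C|D|^{1-1/m}E(w)^{1/m}\le C|D|\eta^5 .\tag{3.5}
$$
This also bounds $|D\cap\{v=0\}|$. Applying (3.1) to $w$ and to $\varphi$, we obtain
$$
E_\ell(w)+P_\ell(A)\le\sigma_R\mathrm{Per}(D)+P_\ell(D)+C|D|R^{-1}\eta\log R.\tag{3.6}
$$

**Step 3: localization.** Define
$$
b=\nabla(1_A*\rho_r),\qquad \mathfrak e=\rho_r*\Big(\int_{|z|\le\ell}F(\Delta_zw)\,dz+W(w)\Big),
$$
$$
\mathfrak r=\eta^{-1}|\nabla\rho_r|*|w-\mathbf s_A|+C\ell r^{-2}.
$$
Then $\int\mathfrak e=E_\ell(w)$. Call $x$ *good* if $\mathfrak r(x)\le\eta|b(x)|$. By (3.5),
$$
\int_{\rm not\ good}|b|\le\eta^{-1}\int_{D+B_r}\mathfrak r\le C|D|\eta/R.\tag{3.7}
$$
We claim that at every good point
$$
\mathfrak e\ge(\sigma_R-C\eta\log R)\,|b|.\tag{3.8}
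$$
Given this claim, Lemma 3.2 and (3.7) yield
$$\sigma_R\|b\|_{L^1}\le E_\ell(w)+C|D|R^{-1}\eta\log^2R.$$
Together with (3.6), this proves (3.2).

**Step 4: proof of (3.8).** Fix a good point $x$, and write $b=b(x)$. We may assume $\mathfrak e(x)\le\sigma_R|b|$.

Put $a=1-\eta$ and $\pi_z(\lambda)=(1_{\{w\le\lambda\}}*\rho_r)(x+z)$. For $|\lambda|\le a$ we have $|1_{\{w>\lambda\}}-1_A|\le|w-\mathbf s_A|/\eta$. So Taylor's formula gives
$$
|\pi_z(\lambda)-\pi_0(\lambda)+z\cdot b|\le|z|\,\mathfrak r(x)\le\eta|z||b|\qquad(|z|\le\ell).\tag{3.9}
$$
For $q\in\mathbb R$, define
$$Q_z(q)=\inf\big(\{\lambda\in[-a,a):\pi_z(\lambda)\ge q\}\cup\{a\}\big).$$
This equals $-a$ for $q\le0$ and $a$ for $q>1$. On $(0,1)$ it is the quantile function of $w(\cdot+z)$, truncated at $\pm a$, under the probability measure $\rho_r(x-y)\,dy$.

Truncation decreases $F(\Delta_zw)$, and the monotone coupling minimizes any convex cost of the difference of two real random variables. Hence
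$$(\rho_r*F(\Delta_zw))(x)\ge\int_{\mathbb R}F(Q_z-Q_0)\,dq.$$
Put $\delta=(|z\cdot b|-\eta|z||b|)_+$. If $\delta>0$, then (3.9) shows that either $Q_z\ge Q_0(\cdot+\delta)$ on $\mathbb R$, or $Q_z\le Q_0(\cdot-\delta)$ on $\mathbb R$. In all cases, the last integral is at least $\int_{\mathbb R}F(Q_0(q+\delta)-Q_0(q))\,dq$.

Set $V(t)=Q_0((1-\eta)|b|t)$. Integrating in $z$ and using Lemma 3.1(b) with $\varepsilon=-\eta$, we find
$$
\mathfrak e(x)\ge(1-\eta)^n|b|\,\tilde J,
$$
where
$$
\tilde J=\int_{\mathbb R}\int_{|z|\le\ell}F(V(t+z_n)-V(t))\,dz\,dt+\int_{\{|V|<a\}}W(V)\,dt .
$$
In particular $\tilde J\le C\log R$.

Let $t_-\le t_+$ be such that $V=-a$ to the left of $t_-$, $V=a$ to the right of $t_+$, and $|V|<a$ in between. By (W),
$$t_+-t_-\le C\eta^{-m}\log R=CR^{1/6}\log R\le L-4.$$
Let $S$ equal $-1$ for $t\le t_--2$, equal $0$ on $[t_--1,t_++1]$, equal $1$ for $t\ge t_++2$, and interpolate linearly. A translate of $V+\eta S$ is allowed in the definition of $\sigma_R$. We compare its energy with $\tilde J$.

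- For $|z|<1$, at most one of the increments of $V$ and $S$ is nonzero. These interactions add at most $C\eta^p$.
- The interactions with $1\le|z|\le\ell$ add at most $C\eta\int_{1\le|z|\le\ell}|z|^{-n}\,dz\le C\eta\log R$.
- The potential adds at most $C\eta$.

Thus $\sigma_R\le\tilde J+C\eta\log R$, which proves (3.8).

**Step 5: proof of (3.3).** Let $A'=\{w>0\}$. By (3.5), $|A\triangle A'|\le C|D|\eta^5$. If exactly one of $x$ and $x+z$ lies in $A'$, then $|\Delta_zw(x)|\ge\frac12$ or $|w(x)|\le\frac12$. Hence
$$\min\{1,F(\tfrac12,z)\}\,N_{A'}(z)\le\int F(\Delta_zw,z)\,dx+C\int W(w).$$
Integrate over $1<|z|<2$ and use Lemma 3.1(a). This gives $\sup_{|h|\le r}N_{A'}(h)\le CrE(w)\le C|D|\eta\log R$, and (3.3) follows.

**Step 6: case (B).** Take $\varphi=\min\{1,2d_+-1\}$. By (F),
$$E_\ell(\varphi)\le C\ell^{1-\kappa}\mathrm{Per}(D),\qquad E(\varphi)\le C|D|R^{-\kappa}.$$
So (3.5) holds again for $w=v\wedge\varphi$. Now $E(w)\le E(\varphi)$, $E_\ell(w)\ge0$ and (3.1) give
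$$P_\ell(A)\le P_\ell(D)+C|D|R^{-\kappa}(\eta^{4(1-\kappa)}+\eta).\qquad∎$$

## 4. Blow-downs and uniform flatness

**Proposition 4.1.** *If $v_k\in\mathcal T$ and $R_k\to\infty$, then a subsequence of $R_k^{-1}\{v_k>0\}$ converges in $L^1_{\rm loc}$ to a minimizing set $G$.*

*Proof.* Fix a bounded smooth open set $D_0$, and apply Proposition 3.3 with $R=R_k$ and $D=RD_0$. We first prove compactness and the inequality
$$
\mathrm{Per}_*(G\cap D_0)\le\mathrm{Per}_*(D_0).\tag{4.1}
$$

*Case (B).* By (3.4), $P_\ell(A)\le R^{n-\kappa}(c\,\mathrm{Per}_*(D_0)+o(1))$, where $c$ is the constant in (B). Lemma 3.1(a), with $t\in(\varepsilon R/2,\varepsilon R)$, gives $\sup_{|h|\le\varepsilon R}N_A(h)\le C\varepsilon^\kappa R^n$ for large $k$. The Kolmogorov–Riesz theorem gives compactness, and Fatou's lemma gives (4.1).

*Case (A).* Put $\hat\sigma=\sigma_R+\int_{\ell<|z|<R}K|z_n|\,dz$. We have $N_D(z)\le\int_{\partial D}|z\cdot\nu|$ and $\int_{|z|>R}K\le\tau(R)/R$. So (3.2) and Lemma 3.2 give
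$$
\sigma_R\|\nabla(1_A*\rho_r)\|_{L^1}+P_\ell(A)\le\hat\sigma R^{n-1}(\mathrm{Per}(D_0)+o(1)).\tag{4.2}
$$
Fix $\varepsilon\in(0,1)$ and let $|h|\le\varepsilon R$. By (3.3) and Lemma 3.1(a),
$$
N_A(h)\le o(R^n)+\varepsilon R\|\nabla(1_A*\rho_r)\|_{L^1},\qquad N_A(h)\int_{\ell<|z|<\varepsilon R}K|z_n|\le C\varepsilon R\,P_\ell(A).
$$
Multiply the first inequality by $\sigma_R$ and add the second. Since $\int_{\varepsilon R<|z|<R}K|z_n|\le\tau(R)/\varepsilon=o(\hat\sigma)$, (4.2) gives $N_A(h)\le(C\varepsilon+o(1))R^n$. This proves compactness.

Next let $\zeta=1_A*\rho_r*\rho_{\varepsilon R}$. Then $\|\nabla\zeta\|_{L^1}\le\|\nabla(1_A*\rho_r)\|_{L^1}$, and
$$N_A(z)\ge\|\Delta_z\zeta\|_{L^1}\ge\|z\cdot\nabla\zeta\|_{L^1}-C_\varepsilon|z|^2R^{n-2}.$$
So the left side of (4.2) is at least $\hat\sigma\|\nabla\zeta\|_{L^1}-C_\varepsilon\tau(R)R^{n-1}$. In the limit, $\|\nabla(1_{G\cap D_0}*\rho_\varepsilon)\|_{L^1}\le\mathrm{Per}(D_0)$. Letting $\varepsilon\to0$ proves (4.1).

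*Minimality.* By smooth approximation and lower semicontinuity, (4.1) holds for every bounded $D_0$ with $\mathrm{Per}_*(D_0)<\infty$. Given a compact perturbation $G'\supset G$, take $D_0=G'\cap B_t$ and let $t\to\infty$. This shows that enlarging $G$ does not decrease its perimeter.

The rescaled zero sets of $v_k$ have locally vanishing measure, so the same argument applies to $G^c$. Thus shrinking $G$ does not decrease its perimeter either. By submodularity of $\mathrm{Per}_*$, the set $G$ is minimizing. ∎

**Lemma 4.2.** *For each $\lambda<1$ there is $R_\lambda$ such that, if $v\in\mathcal T$, $v(0)\le\lambda$ and $R\ge R_\lambda$, then $|\{v\le0\}\cap B_R|\ge2^{-n}\delta_0|B_R|$.*

*Proof.* By Proposition 4.1 and (S1), there is $R_0$ such that for all $v\in\mathcal T$ and $R\ge R_0$,
$$|\{v\le0\}\cap B_R|\le\delta_0|B_R|\ \Longrightarrow\ |\{v\le0\}\cap B_{R/2}|\le\delta_0|B_{R/2}|.$$
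Suppose the lemma fails for $v_k$ and $R_k\to\infty$. For each $x\in B_{R_k/2}$, iterate this implication starting from $B_{R_k/2}(x)$. It shows that $v_k$ is positive somewhere in $B_{R_0}(x)$. By Lemma 2.5, any limit of $v_k$ is identically $1$. This contradicts $v_k(0)\le\lambda$. ∎

Let $Z=\{u=0\}$. If $Z$ is empty, then $u\equiv\pm1$ by Lemma 2.5. So we assume $Z\ne\emptyset$.

For $x\in Z$, let $\theta(x,R)$ be the least $\theta\in[0,1]$ for which some unit vector $e=e(x,R)$ satisfies
$$\pm u(y)>0\quad\text{whenever } y\in B_R(x)\text{ and } \pm(y-x)\cdot e>\theta R.$$
Put
$$\Theta(R)=\sup\{\theta(x,R'):x\in Z,\ R'\ge R\}.$$

Suppose $x_k\in Z$, $R_k\to\infty$ and $R_k^{-1}(\{u>0\}-x_k)\to G$. By Lemma 4.2, $u(x_k+R_k\,\cdot)$ converges locally uniformly to $1$ in the interior of $G$, and to $-1$ in the interior of $G^c$. Hence $0\in\partial G$, and for $t_k\to t>0$,
$$
\theta_G(t)\le\liminf\theta(x_k,t_kR_k)\le\limsup\theta(x_k,t_kR_k)\le2\theta_G(2t).\tag{4.3}
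$$

A blow-down of a blow-down of $\{u>0\}$ is again a blow-down of $\{u>0\}$. So, by (S3), situations 1–3 of Theorem 1 all imply situation 4. **We assume situation 4 until the end of Section 6.**

**Lemma 4.3.** $\Theta(R)\to0$ *as* $R\to\infty$.

*Proof.* Choose $t_0<1/2$ with $2C(2t_0)^{a_0}<\varepsilon_0$, where the constants are those of (S2). By Proposition 4.1, (4.3) and (S2), there is $R_0$ such that, for $x\in Z$ and $R\ge R_0$,
$$\theta(x,R)\le\varepsilon_0\ \Longrightarrow\ \theta(x,tR)\le\varepsilon_0\quad\text{for all }t\in[t_0^2,t_0].$$
For each fixed $x\in Z$, situation 4 and (4.3) give $\theta(x,R_k)\to0$. Iterating downwards, we get $\Theta(R_0)\le\varepsilon_0$.

Every limit $G$ as in (4.3) therefore has $\theta_G\le\varepsilon_0$ at all scales. By (S2) and scaling, $\theta_G\equiv0$. The lemma follows from (4.3). ∎

## 5. A power rate of flatness

Put $\mu=\min(\kappa,1)/2$ and $\alpha=\gamma/(2+n/\mu)$.

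**Proposition 5.1.** $\Theta(R)\le CR^{-\alpha}$ *for all* $R>0$.

We first note that, if $x,\bar x\in Z$, $B_R(x)\subset B_{\bar R}(\bar x)$ and $\bar R\le4R$, then
$$
|e(x,R)-e(\bar x,\bar R)|\le C\big(\theta(x,R)+\theta(\bar x,\bar R)\big).\tag{5.1}
$$
Otherwise $u$ would be both positive and negative at the point at distance $R/2$ from $x$ in the direction $e(x,R)-e(\bar x,\bar R)$.

*Proof of Proposition 5.1.* Suppose $R^\alpha\Theta(R)$ is unbounded.

**Step 1: choice of scales.** Choose $\bar R_k\le k$ with $\bar R_k^\alpha\Theta(\bar R_k)\ge\frac12\sup_{R\le k}R^\alpha\Theta(R)$, and put $\theta_k=\Theta(\bar R_k)$. Then choose $x_k\in Z$ and $R_k\ge\bar R_k$ with $\theta(x_k,R_k)\ge\theta_k/2$. By construction and Lemma 4.3,
$$
\theta_k\to0,\qquad R_k^\alpha\theta_k\to\infty,\qquad\Theta(tR_k)\le2\theta_k\max\{1,t^{-\alpha}\}\quad(t>0).\tag{5.2}
$$
Let $u_k(y)=u(x_k+R_ky)$, in coordinates where $e(x_k,R_k)=e_n$.

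**Step 2: a limit graph.** Summing (5.1) over dyadic scales $t\ge1$ gives
$$
\pm u_k(y)>0\quad\text{if }\pm y_n>C\theta_k(1+|y|)\log(2+|y|).\tag{5.3}
$$
Now fix $M$, and sum (5.1) over smaller scales. At any zero of $u_k$ in $B_M$, the direction at scale $t\le4M$ differs from $e_n$ by at most $C_M\theta_kt^{-\alpha}$. Hence any two zeros $y,\bar y\in B_M$ satisfy
$$|y_n-\bar y_n|\le C_M\theta_k|y-\bar y|^{1-\alpha}\le C_M\theta_k(|y'-\bar y'|+\theta_k)^{1-\alpha}.$$
By (5.3), for large $k$ there is a zero with $|y_n|\le C_M\theta_k$ over each point $y'$ with $|y'|\le M$.

The Arzelà–Ascoli argument now gives a subsequence and a continuous $g:\mathbb R^{n-1}\to\mathbb R$ such that $y_n/\theta_k=g(y')+o(1)$ at the zeros of $u_k$ in each fixed ball. By connectedness, in each fixed ball,
$$
\pm u_k(y)>0\quad\text{if }\pm\big(y_n/\theta_k-g(y')\big)>o(1).\tag{5.4}
$$
Moreover, $g(0)=0$ and $|g(y')|\le C(1+|y'|)\log(2+|y'|)$.

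Since $\theta(x_k,R_k)\ge\theta_k/2$, the function $g$ is not affine. By (S4) and symmetry, we may assume that $\mathcal Lg\ge0$ fails in the viscosity sense.

**Step 3: a comparison domain.** There is then a smooth $\psi$, equal to $|y'|^{1+\mu}$ outside a ball, that touches $g$ strictly from above at a point where $\mathcal L\psi<0$. To construct it, extend a local test function by a function slightly above $g$ on a very large ball, and by $|y'|^{1+\mu}$ further out. In case (B) this changes $\mathcal L\psi$ at the contact point only slightly, because $\mu<\kappa$.

Subtracting a small bump, we arrange that $\psi<g$ somewhere, and that $\mathcal L\psi<0$ on the compact set $\{\psi\le g\}$. Extend $\psi$ to $\Psi\in C^\infty(\mathbb R^n)$ with $\Psi(y',0)=\psi(y')$ and $\Psi=|y|^{1+\mu}$ outside a ball.

Write $\theta=\theta_k$ and $R=R_k$, and set
$$
\Phi=\theta\Psi-y_n,\qquad D=\{\Phi<0\},\qquad A=D\cap\{u_k>0\},\qquad S=D\setminus A .
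$$
The set $D$ is bounded, with $|D|\le C\theta^{-n/\mu}$. Also $|D^2\Phi|+|D^3\Phi|\le C\theta$ everywhere.

We claim that $|\nabla\Phi|\ge c$ on $\{\Phi=0\}$. This is clear in a fixed ball. Outside it, put $q=\theta|y|^\mu$. Then $|\nabla\Phi|\ge1-(1+\mu)q$, and $y\cdot\nabla\Phi=\mu q|y|$ on $\{\Phi=0\}$. These two facts prove the claim.

So for large $k$, the set $D$ has interior and exterior tangent balls of radius $1$. Proposition 3.3 therefore applies to $RD$ with constants independent of $k$.

By (5.3), $S$ lies in a fixed ball, and $|y_n|\le C\theta$ on $S$. By (5.4), the projection of $S$ lies within $o(1)$ of $\{\psi\le g\}$. Also by (5.4), $S$ contains a layer of thickness $c\theta$ over a ball where $\psi<g$. Thus
$$
|S|\ge c\theta,\qquad\mathcal L\psi(y')\le-c\quad\text{for }y\in S.\tag{5.5}
$$

**Step 4: the long-range term.** We use the nonlocal calibration of Cabré and Pagliari [4, 14]. Define
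$$
a(y,t)=\operatorname*{avg}_{\omega\in S^{n-1}}\operatorname{sgn}\big(\Phi(y+t\omega)-\Phi(y)\big),\qquad H(y)=2\int_{|z|>\ell}K(z)\,a(y,|z|/R)\,dz .
$$
We have
$$|1_A(y)-1_A(\bar y)|\ge(1_A(y)-1_A(\bar y))\operatorname{sgn}(\Phi(\bar y)-\Phi(y)),$$
with equality when $A$ is replaced by $D$. Integrating against the kernel gives
$$
P_\ell(RA)-P_\ell(RD)\ge-R^n\int_SH.\tag{5.6}
$$

Uniformly for $y$ in a bounded set, we have
$$
|a(y,t)|\le C\theta t^\mu\qquad(t\ge1),\tag{5.7}
$$
$$
a(y,t)=\theta t\Big(\frac{c_n}{n-1}\Delta'\Psi(y)+O(t+\theta)\Big)\qquad(t\le1).\tag{5.8}
$$
For $t$ in compact subsets of $(0,\infty)$, we also have
$$
a(y,t)=\frac{2c_n\theta}{t}\operatorname*{avg}_{\omega'\in S^{n-2}}\big(\Psi(y+t(\omega',0))-\Psi(y)\big)+O(\theta^2).\tag{5.9}
$$

To see this, note that the sign in the definition of $a$ is that of $\theta(\Psi(y+t\omega)-\Psi(y))/t-\omega_n$. The density of $\omega_n$ is bounded and equals $c_n+O(\omega_n^2)$ near $0$. This gives (5.7) and (5.9).

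For (5.8), let $\nu=\nabla\Phi(y)/|\nabla\Phi(y)|=-e_n+O(\theta)$, and write $\omega=\xi\nu+\sqrt{1-\xi^2}\,\omega'$ with $\omega'\perp\nu$. By Taylor's formula, the sign equals $\operatorname{sgn}\xi$ unless $|\xi|\le C\theta t$. In that band it is the sign of
$$\xi+\tfrac12\theta t\big(D^2\Psi(y)\omega'\cdot\omega'+O(t+\theta)\big).$$
Integrating in $\xi$ and then in $\omega'$ gives (5.8).

**Step 5: the contradiction.** In case (B), (5.7)–(5.9) and dominated convergence give $R^\kappa H(y)/\theta=c\,\mathcal L\psi(y')+o(1)$ uniformly on $S$. So (3.4), (5.5) and (5.6) imply
$$
c\,\theta|S|\le C|D|R^{-\gamma}.\tag{5.10}
$$

In case (A), (5.5) and (5.8) show that $a(y,t)\le0$ for $y\in S$ and $t\le t_1$, where $t_1>0$ is fixed. For $t\ge t_1$ we have $|a|\le C\theta t^{1/2}$. Hence
$$H\le C\theta\,\tau(R)/R\quad\text{on }S.$$

Let $X=\Xi(\nabla\Phi)$, where $\Xi$ is a fixed smooth map with $|\Xi|\le1$ and $\Xi(\zeta)=\zeta/|\zeta|$ for $|\zeta|\ge c$. Then $\mathrm{Per}(D)=\int_D\operatorname{div}X$, and $\operatorname{div}X$ is uniformly Lipschitz. On $S$,
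$$\operatorname{div}X=\theta\Delta'\Psi+O(\theta^2)\le-c\theta.$$
Therefore
$$
\|\nabla(1_A*\rho_\eta)\|_{L^1}\ge\int(1_A*\rho_\eta)\operatorname{div}X\ge\mathrm{Per}(D)+c\theta|S|-C\eta|D| .
$$
Insert this and (5.6) into (3.2), and divide by $R^{n-1}$. The result is
$$(c\sigma_R-C\tau(R))\,\theta|S|\le C|D|R^{-\gamma}.$$
By Lemma 3.2, (5.10) holds in this case too.

Finally, (5.10) gives $\theta^{2+n/\mu}\le CR^{-\gamma}$, that is, $\theta_k\le CR_k^{-\alpha}$. This contradicts (5.2). ∎

## 6. Sliding: end of the proof of Theorem 1

By Proposition 5.1 and (5.1), $e(x,R)$ converges as $R\to\infty$ to a unit vector $e$ independent of $x\in Z$, and $|e(x,R)-e|\le CR^{-\alpha}$. Thus, for $x\in Z$,
$$\pm u(y)>0\quad\text{whenever }\pm(y-x)\cdot e>C|y-x|^{1-\alpha}.$$
If $u(x)\ge0\ge u(y)$, apply this at a zero of $u$ on the segment $[x,y]$. We get
$$(y-x)\cdot e\le C|y-x|^{1-\alpha}.$$

Fix a unit vector $\nu$ with $\nu\cdot e>0$. By Lemma 4.2, any point where $u\le\lambda<1$ is within bounded distance of $\{u\le0\}$, and the symmetric statement holds too. So for each $\lambda\in(0,1)$ there is $T_\lambda$ such that
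$$
v\in\mathcal T,\quad v(0)>-\lambda,\quad t\ge T_\lambda\quad\Longrightarrow\quad v(t\nu)\ge\lambda.\tag{6.1}
$$

Define
$$M(h)=\sup_x\big(u(x)-u(x+h)\big)=\max_{v\in\mathcal T}\big(v(0)-v(h)\big).$$
This function is bounded and continuous. It is nonnegative because $u$ is bounded.

**Lemma 6.1.** *For each $h$ there is $v\in\mathcal T$ with $v(0)-v(h)=M(h)$ and*
$$
2\int\big[f(\Delta_zv(0),z)-f(\Delta_zv(h),z)\big]\,dz\le W'(v(h))-W'(v(0)).\tag{6.2}
$$
*The integrand is nonnegative. If the integral vanishes, then $v$ is $h$-periodic and $M(h)=0$.*

*Proof.* We double the variables. Let $h_j$ maximize $M(\cdot)-j|\cdot-h|^\beta$, so that $h_j\to h$. Choose $v_j\in\mathcal T$ with $v_j(0)-v_j(h_j)=M(h_j)$. The function
$$(x,y)\mapsto v_j(x)-v_j(y)-j|y-x-h|^\beta$$
is maximal at $(0,h_j)$. So admissible functions touch $v_j$ from above at $0$ and from below at $h_j$.

Subtracting the two inequalities from Lemma 2.4(b) gives (6.2) for $(v_j,h_j)$. The integrand is nonnegative because $v_j(z)-v_j(z+h_j)\le M(h_j)$. We pass to the limit using compactness of $\mathcal T$ and Fatou's lemma.

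If the integral vanishes, strict monotonicity of $f$ gives $v-v(\cdot+h)\equiv M(h)$. This constant is zero because $v$ is bounded. ∎

Suppose $M(h)>0$, and take $v$ from Lemma 6.1. Then $v(0)>v(h)$ and $W'(v(0))<W'(v(h))$. So $v(0)$ and $v(h)$ cannot both lie in one of the two intervals where $W$ is assumed convex. Hence
$$
v(0)>-\lambda_0\quad\text{and}\quad v(h)<\lambda_0.\tag{6.3}
$$
By (6.1), it follows that $M(t\nu)=0$ for $t\ge T_{\lambda_0}$.

Now suppose that $M(t\nu)>0$ for some $t>0$, and let $t_*\in(0,\infty)$ be the supremum of such $t$. By continuity, $M(t_*\nu)=0$. Take $t_j\to t_*$ with $M(t_j\nu)>0$, and let $v$ be a limit of the corresponding functions from Lemma 6.1. By (6.3),
$$v(0)=v(t_*\nu)\in[-\lambda_0,\lambda_0].$$
By Fatou's lemma, $v$ satisfies (6.2) at $h=t_*\nu$, with right side zero. So $v$ is $t_*\nu$-periodic. This contradicts (6.1) for $\lambda\in(\lambda_0,1)$.

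Therefore $u$ is nondecreasing in every direction $\nu$ with $\nu\cdot e>0$. By continuity, it is constant in the directions orthogonal to $e$. This proves Theorem 1. ∎

## 7. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* The equation is
$$\iint f(\Delta_zu,z)\,\Delta_z\psi\,dx\,dz+\int W'(u)\psi=0.$$
By density, it holds for all bounded, compactly supported $\psi\in W^{s,p}$. By Theorem 1, it suffices to show that $u$ is a global minimizer.

By (C) and the direct method, there is a minimizer $v$ of $E(\cdot,B_R)$ with $|v|\le1$ and $v=u$ outside $B_R$. It satisfies the same equation for test functions vanishing outside $B_R$.

Fix $t_0>0$. For $t\ge t_0$, put $u^t=u(\cdot+te_n)$ and $\psi_t=(v-u^t)_+$. The function $\psi_t$ vanishes outside $B_R$. By monotonicity and the limits at infinity, there are a ball $B^*\subset B_{R+1}^c$ and $c>0$ such that $u^t-u\ge c$ on $B^*$ for all $t\ge t_0$.

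Subtract the equations for $v$ and $u^t$, tested with $\psi_t$. The interaction integrand is nonnegative. Keep only the pairs in $B_R\times B^*$, and use $\min_{|a|\le2}(f(a+c,z)-f(a,z))>0$. This gives
$$c'\int\psi_t\le\int|W'(v)-W'(u^t)|\,\psi_t,$$
with $c'>0$ independent of $t\ge t_0$.

Since $W'$ is uniformly continuous, there is $\varepsilon>0$ such that $\|\psi_t\|_\infty\le\varepsilon$ implies $\psi_t=0$. The function $t\mapsto\|\psi_t\|_\infty$ is continuous, and it tends to $0$ as $t\to\infty$ by Dini's theorem. So it vanishes on $[t_0,\infty)$.

Letting $t_0\to0$ gives $v\le u$. By symmetry $v\ge u$, so $u=v$ is a minimizer. ∎

*Proof of Theorem 3.* We use domain variations as in [3, 17], with a doubly logarithmic cutoff. The hypotheses of [3] give strict convexity of $F$ in $t$. They also bound the first and second directional derivatives of $F$ in $z$ by $CF/|z|$ and $CF/|z|^2$. In the stated cases, the energy estimate of [3, Section 4] gives
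$$E(u,B_R)\le CR^2\log R\quad\text{for large }R.$$

Fix $h\in\mathbb R^n$ and a large $T$. For small $\varepsilon>0$, let $\zeta=1$ on $B_T$, and let
$$\zeta(x)=\big(1-\varepsilon(\log\log|x|-\log\log T)\big)_+\quad\text{for }|x|\ge T.$$
Its support is $\overline{B_S}$, where $\log\log S=\log\log T+1/\varepsilon$. Put $b(t)=\varepsilon/((t\vee T)\log(t\vee T))$ for $t\le S$, and $b(t)=0$ for $t>S$. Then $|\nabla\zeta(x)|$, $|\nabla\zeta(y)|$ and $|\zeta(x)-\zeta(y)|/|x-y|$ are all at most $b(|x|\wedge|y|)$.

The maps $x\mapsto x\pm\zeta(x)h$ are bi-Lipschitz, with Jacobians $1\pm h\cdot\nabla\zeta$. Define $u_\pm$ by $u_\pm(x\pm\zeta(x)h)=u(x)$, and compute energies in $B_S$. After changing variables, the potential terms and all first-order terms cancel in the second difference. Summing over dyadic annuli, we get
$$
\begin{aligned}
E(u_+)+E(u_-)-2E(u)&\le C\iint b(|x|\wedge|y|)^2F(u(x)-u(y),x-y)\,dx\,dy\\
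&\le C\varepsilon^2\Big(1+\sum_{1\le k\le\log_2S}\frac1k\Big)\le C\varepsilon ,
\end{aligned}
$$
where $C$ may depend on $T$ and $h$.

The functions $u_-$, $u\wedge u_+$ and $u\vee u_+$ are competitors for $u$. Hence
$$E(u)+E(u_+)-E(u\wedge u_+)-E(u\vee u_+)\le C\varepsilon .$$
The left side is the integral of the nonnegative defect in (2.1). On $B_{T-|h|}$ we have $u_+=u(\cdot-h)$, independently of $\varepsilon$.

Let $\varepsilon\to0$ and then $T\to\infty$. The strict case of (2.1) shows that $u-u(\cdot-h)$ does not change sign, for any $h$. So every distributional directional derivative of $u$ has a sign.

The closed convex cone $\mathcal C=\{\nu:\partial_\nu u\ge0\}$ therefore satisfies $\mathcal C\cup(-\mathcal C)=\mathbb R^n$. Such a cone contains a closed half-space, and $u$ is invariant along its boundary hyperplane. Hence $u$ is 1D. ∎

## References

1. G. Alberti, G. Bellettini, *A nonlocal anisotropic model for phase transitions I*, Math. Ann. 310 (1998).
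2. H. Berestycki, F. Hamel, R. Monneau, *One-dimensional symmetry of bounded entire solutions of some elliptic equations*, Duke Math. J. 103 (2000).
3. C. Bucur, *A symmetry result in $\mathbb R^2$ for global minimizers of a general type of nonlocal energy*, arXiv:1708.04924.
4. X. Cabré, *Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory*, Ann. Mat. Pura Appl. 199 (2020).
5. L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010).
6. L. Caffarelli, E. Valdinoci, *Regularity properties of nonlocal minimal surfaces via limiting arguments*, Adv. Math. 248 (2013).
7. S. Dipierro, J. Serra, E. Valdinoci, *Improvement of flatness for nonlocal phase transitions*, arXiv:1611.10105.
8. S. Dipierro, J. Serra, R. Tsiamis, E. Valdinoci, *Stable $s$-minimal hypersurfaces in dimensions seven and eight*, arXiv:2611.17249.
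9. M. M. Fall, *Entire $s$-harmonic functions are affine*, Proc. Amer. Math. Soc. 144 (2016).
10. M. Fazly, Y. Sire, *Symmetry properties for solutions of nonlocal equations involving nonlinear operators*, arXiv:1807.06189.
11. X. Fernández-Real, X. Ros-Oton, *Integro-Differential Elliptic Equations*, Birkhäuser, 2024.
12. E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser, 1984.
13. F. Hamel, X. Ros-Oton, Y. Sire, E. Valdinoci, *A one-dimensional symmetry result for a class of nonlocal semilinear equations in the plane*, arXiv:1507.01830.
14. V. Pagliari, *Halfspaces minimise nonlocal perimeter: a proof via calibrations*, Ann. Mat. Pura Appl. 199 (2020).
15. O. Savin, *Regularity of flat level sets in phase transitions*, Ann. of Math. 169 (2009).
16. O. Savin, *Rigidity of minimizers in nonlocal phase transitions*, Anal. PDE 11 (2018); Part II, Anal. Theory Appl. 35 (2019).
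17. O. Savin, E. Valdinoci, *Some monotonicity results for minimizers in the calculus of variations*, J. Funct. Anal. 264 (2013).
18. J. Serra, *Regularity for fully nonlinear nonlocal parabolic equations with rough kernels*, Calc. Var. Partial Differential Equations 54 (2015).
19. L. Silvestre, *Hölder estimates for solutions of integro-differential equations like the fractional Laplace*, Indiana Univ. Math. J. 55 (2006).
20. R. Tsiamis, *Stable $s$-minimal cones in $\mathbb R^3$ are flat for $s$ close to zero*, arXiv:2608.21340.
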